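# Closed-form variational dynamics and error bounds in the spin-$J$ PXP model with arbitrary blockade radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We work out the time-dependent variational principle (TDVP) for the one-dimensional spin-$J$ PXP model with any blockade radius $r$. The variational manifold consists of matrix product states of bond dimension $r+1$ and contains the $\mathbb Z_K$ ansatz of Hu and Wu. For every $J$, $r$ and $K$, the equations of motion and the quantum leakage are finite explicit expressions, with no series left to truncate. The method extends to a hierarchy of manifolds of unbounded bond dimension. We prove that the leakage per site bounds the error of local observables in the thermodynamic limit. At large $J$, if the precession orbits avoid the unexcited state, this error stays exponentially small for an exponentially long time, for even and odd $K$ alike.

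## I. Introduction

Rydberg atom arrays give experimental access to quantum dynamics under a strong local constraint: two atoms within one blockade radius cannot both be excited. The resulting PXP model shows long-lived revivals [1], which are attributed to quantum many-body scars [2].

Much of the analytical understanding of these revivals comes from the time-dependent variational principle (TDVP) [3,4]. It replaces the Schrödinger equation by a classical flow on a manifold of trial states. The discarded part of the evolution is measured by the quantum leakage.

Ho et al. [5] applied the method to a matrix product state (MPS) of bond dimension two and period $K=2$. Later work treated $K=3$ and trees [6], and two-sublattice states in higher dimensions [7]. Kerschbaumer et al. [8] introduced a spin-$\frac12$ ansatz for longer blockade and gave its equations for radius one and two at $K=4$. For nearest-neighbour blockade, arbitrary $K$ was reached by Hu and Wu [9] and, for spin $\frac12$, independently in Ref. [10].

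Hu and Wu obtained the dynamics and the leakage for any spin $J$ as series, which terminate at $J=\frac12$. The convergence is governed by a factor $\tilde c_j$ that tends to $-1$ as $J$ grows at fixed angles, so it is not uniform in $J$. Three further questions remain from their work. No method was given for larger bond dimension. The link between small leakage and accurate observables was left heuristic. Finally, at large $J$ they reported a validity time that is exponential in $J$ for odd $K$ but of order $\sqrt J$ for even $K$, and they asked whether the ansatz is responsible.

In this article we remove the series and address these three questions. We allow the excited part of each spin to be an arbitrary vector, which leaves the bond dimension unchanged. We then use local probabilities as coordinates. In these coordinates the TDVP is a Hamiltonian system of finite range for every $J$ and every blockade radius, and the leakage is a finite sum of squares. Each square can affect only the observables located around it. This turns the leakage into a rigorous error bound that does not depend on the length of the chain.

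Sections II and III fix the method and the model. Section IV describes the trial states as Markov chains, and Sec. V gives their energy. Section VI contains the equations of motion and the leakage. Section VII contains the error bound and the large spin limit, and Sec. VIII discusses what remains open. The derivations are in the appendices.

## II. Time-dependent variational principle

Consider a complex manifold of trial states. Let $\Pi$ be the orthogonal projector onto its tangent space at $|\psi\rangle$, including the direction of $|\psi\rangle$ itself. The TDVP equation and its residual are

$$
|\dot\psi\rangle=-\mathrm i\,\Pi H|\psi\rangle,\qquad |R\rangle=|\dot\psi\rangle+\mathrm iH|\psi\rangle=\mathrm i(1-\Pi)H|\psi\rangle. \tag{1}
$$

Up to a global phase, Eq. (1) is equivalent to stationarity of $\int(\mathrm i\langle\psi|\dot\psi\rangle-\langle H\rangle)\,dt$ [4]. No tangent velocity gives a smaller residual.

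On $L$ sites the leakage is $\Gamma^2=\|R\|^2/L$. The standard a posteriori estimate [11] bounds the error of the state vector by $\sqrt L\int\Gamma\,dt$, and therefore says nothing as $L\to\infty$.

## III. Spin-$J$ PXP model

Each site has the basis $|\sigma\rangle=|J,-J+\sigma\rangle$, with $\sigma=0,\dots,2J$. We write $P=|0\rangle\langle0|$ and $Q=1-P$, and call a site empty if $\sigma=0$ and excited otherwise. A configuration is allowed if any two excited sites are more than $r$ apart. With $\mathcal P$ the projector onto allowed configurations,

$$
H=\sum_j\mathcal P h_j\mathcal P,\qquad h_j=\Omega_js^x_j+\Delta_js^z_j,\qquad s^\alpha=S^\alpha/J. \tag{2}
$$

The model of Ref. [9] is $r=1$. Except in the large spin limit, our general formulae hold for any Hermitian $h_j$ that depends continuously on time. We put $h_j^{00}=\langle0|h_j|0\rangle$ and

$$
g=\sup_{j,t}\|Qh_j|0\rangle\|,
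$$

which is $\sup|\Omega_j|/\sqrt{2J}$ for Eq. (2).

We treat two settings together. One is an open chain of $L$ sites with arbitrary parameters, where the sites outside the chain are frozen in $|0\rangle$ and have $h_j=0$. The other is the infinite chain with period $K$.

## IV. Markov chain formalism

Fix an integer $m\ge r$, and define the windows $W_i=[i-m,i]$ and their overlaps $S_i=[i-m,i-1]$. The manifold $\mathcal M_m$ consists of the normalized wavefunctions that are products of one factor per window, each nonzero exactly on allowed configurations. These are correlator product states [12]. They are MPS whose bond index is the configuration of $S_i$. Stojevic et al. [13] formulated the TDVP for uniform states of this kind, using a gauge in which the Gram matrix is local.

The distribution $p=|\psi|^2$ is a Markov chain of order $m$: given $m$ consecutive spins, the spins on their two sides are independent. Writing $p_I$ for its marginal on an interval $I$, we have

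$$
\psi(\sigma)=\prod_iA_i(\sigma_{W_i}),\qquad A_i=\sqrt{p_{W_i}/p_{S_i}}\;e^{\mathrm i\Phi_i}. \tag{3}
$$

We take the marginals $p_{W_i}$ and the real window functions $\Phi_i$ as parameters. Neighbouring marginals must agree on their overlap.

For an operator $O$ supported in $[k,l]$, the function

$$
O_{\rm loc}(\sigma)=\langle\sigma|O|\psi\rangle/\psi(\sigma) \tag{4}
$$

depends only on the spins in $[k-m,l+m]$. Its mean under $p$ is $\langle O\rangle$. The marginal on that interval is a finite product of factors $p_{W_i}$ and $1/p_{S_i}$, so $\langle O\rangle$ involves only finitely many parameters.

Periodic parameters therefore define a state $\omega$ of the infinite chain. Each of its local expectation values equals that of any sufficiently long finite segment with the same parameters. No transfer matrix has to be diagonalized, and local identities need only be proved on finite chains.

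We identify a function $G$ of the allowed configurations with the vector $G\psi$, so that $\|G\|^2=\mathbb E|G|^2$. The tangent space then consists of the sums of window functions. Let $\mathbb E_I$ be the conditional expectation given the spins in $I$. For $b-a>m$ define

$$
D_{ab}=\mathbb E_{[a,b]}-\mathbb E_{[a+1,b]}-\mathbb E_{[a,b-1]}+\mathbb E_{[a+1,b-1]}. \tag{5}
$$

Appendix A proves three properties:

1. The $D_{ab}$ are mutually orthogonal projectors.
2. $D_{ab}G=0$ if $G$ depends only on the spins in an interval that does not contain $[a,b]$.
3. $1-\Pi=\sum_{b-a>m}D_{ab}$.

They replace the inversion of the Gram matrix. Writing a tangent projector through conditional expectations is standard in statistics [14]. The splitting of $1-\Pi$ parallels the decomposition of the energy variance of general MPS [15].

## V. Variational energy

We now take the lowest level, $m=r$. A window then holds at most one excitation, so

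$$
|\psi\rangle\propto\mathcal P\bigotimes_j\big(|0\rangle+|z_j\rangle\big),\qquad |z_j\rangle\in Q\,\mathbb C^{2J+1}. \tag{6}
$$

This is an MPS of bond dimension $r+1$, whose bond index counts the sites that are still blocked.

Let $\rho_j$ be the probability that site $j$ is excited. The probabilities that $S_j$ and $W_j$ are empty are

$$
\eta_j=1-\sum_{k=j-r}^{j-1}\rho_k,\qquad d_j=\eta_j-\rho_j. \tag{7}
$$

By the Markov property, an interval of at least $r$ sites is empty with probability

$$
v_{[a,b]}=\eta_{a+r}\prod_{i=a+r}^{b}\frac{d_i}{\eta_i}.\qquad\text{We set}\quad \pi_j=v_{[j-r,j+r]}. \tag{8}
$$

Our coordinates are the vectors

$$
|w_j\rangle=\sqrt{\pi_j}\,|z_j\rangle,\qquad \langle w_j|w_j\rangle=\rho_j. \tag{9}
$$

They range over the open region where all $d_j>0$. The relation between $|z_j|^2$ and the densities is the activity–density relation of classical hard rods [16].

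With the abbreviations

$$
u_j=\langle0|h_j|w_j\rangle,\qquad y_j=\sqrt{\pi_j}\,u_j,
$$

the energy is (Appendix B)

$$
\mathcal H=\sum_j\Big[h_j^{00}+\langle w_j|(h_j-h_j^{00})|w_j\rangle+2\,\mathrm{Re}\,y_j\Big]. \tag{10}
$$

Let $|\theta,\phi\rangle$ be the spin coherent state and $x_j=\langle0|\theta_j,\phi_j\rangle=\cos^{2J}(\theta_j/2)$, with $0\le\theta_j<\pi$. We call a state of $\mathcal M_r$ *coherent* if

$$
|w_j\rangle=\sqrt{\eta_j}\,Q|\theta_j,\phi_j\rangle,\qquad\text{so that}\quad d_j=\eta_jx_j^2. \tag{11}
$$

For $r=1$ this gives $|z_j\rangle=Q|\theta_j,\phi_j\rangle/(x_jx_{j+1})$, which is the ansatz of Refs. [5,9]. For $J=\frac12$ every state of $\mathcal M_r$ is coherent, and we recover the ansatz of Ref. [8].

For $J>\frac12$ our manifold has $4J$ real parameters per site instead of two. Its equations are therefore not a resummation of those of Ref. [9]. Because the tangent space is larger, our leakage at any coherent state is at most the leakage of the coherent ansatz.

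## VI. Variational dynamics and error rate

The $w_j$ are canonical coordinates, and the TDVP on $\mathcal M_r$ is $\mathrm i\dot w_j=\partial\mathcal H/\partial\bar w_j$ (Appendix B). For every $J$, $r$ and $K$ this reads

$$
\mathrm i|\dot w_j\rangle=Q\big(h_j-h_j^{00}+\lambda_j\big)|w_j\rangle+\sqrt{\pi_j}\,Qh_j|0\rangle, \tag{12}
$$

with the real frequency shift

$$
\lambda_j=\sum_{i=j+1}^{j+r}\frac1{\eta_i}\sum_{k=i-r}^{i-1}\mathrm{Re}\,y_k-\sum_{i=j}^{j+r}\frac1{d_i}\sum_{k=i-r}^{i}\mathrm{Re}\,y_k. \tag{13}
$$

The velocity at site $j$ depends only on the sites within distance $2r$. The period enters only through $w_{j+K}=w_j$.

Statements about trajectories are meant for as long as the solution stays in the open manifold. On $\mathcal M_r$ this is the case for all times, for almost every initial condition (Appendix B).

The leakage is (Appendix C)

$$
\Gamma^2=\frac1K\sum_{a=1}^K\gamma_a^2,\qquad
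\gamma_a^2=\sum_{b=a+r+1}^{a+2r}\frac{\rho_a\,\rho_b}{d_{a+r}\,d_b\,v_{[a+1,b-1]}}\,\Bigg|\sum_{j=b-r}^{a+r}y_j\Bigg|^2 . \tag{14}
$$

On an open chain, $K$ is replaced by $L$. Equations (12)–(14) are our main result. The same calculation gives the bound

$$
\gamma_a\le\sum_{j=a+1}^{a+r}|u_j|\le rg. \tag{15}
$$

For nearest-neighbour blockade, Eq. (14) has one term per site at any spin:

$$
\Gamma^2=\frac1K\sum_{j=1}^K\frac{\Omega_j^2}{2J}\,|\langle1|w_j\rangle|^2\,\frac{\rho_{j-1}\,\rho_{j+1}}{(1-\rho_j)^2}. \tag{16}
$$

Only the first excited level of the central spin contributes, and the detuning does not appear.

For $J=\frac12$ and any $r$, write $|w_j\rangle=\sqrt{\rho_j}\,e^{-\mathrm i\phi_j}|1\rangle$. Then

$$
\mathcal H=\sum_j\Big[\Delta_j(2\rho_j-1)+2\Omega_j\sqrt{\rho_j\pi_j}\cos\phi_j\Big],\qquad
\dot\phi_j=\frac{\partial\mathcal H}{\partial\rho_j},\quad\dot\rho_j=-\frac{\partial\mathcal H}{\partial\phi_j}. \tag{17}
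$$

At $r=1$, the substitution $\rho_j=\eta_j\sin^2(\theta_j/2)$ turns Eqs. (16) and (17) into the spin-$\frac12$ results of Ref. [9]. As an example at general radius, the uniform spin-$\frac12$ state has

$$
\Gamma^2=\frac{\Omega^2\sin^6(\theta/2)}{1+r\sin^2(\theta/2)}\sum_{k=1}^rk^2\cos^{2k-2}(\theta/2).
$$

The higher levels $m>r$ are also explicit. Let $f_j=(\mathcal Ph_j\mathcal P)_{\rm loc}$ be the local energy, which depends only on the spins in $[j-m,j+m]$. Put $\bar f_I=\sum_{j\in I}\mathbb E_If_j$. On $\mathcal M_m$ the TDVP equations are

$$
\dot p_{W_i}=2p_{W_i}\,\mathrm{Im}\,\bar f_{W_i},\qquad \dot\Phi_i=-\mathrm{Re}\big(\bar f_{W_i}-\bar f_{S_i}\big). \tag{18}
$$

The leakage is again $\Gamma^2=K^{-1}\sum_{a=1}^K\gamma_a^2$, now with

$$
\gamma_a^2=\sum_{b=a+m+1}^{a+2m}\Bigg\|D_{ab}\sum_{j=b-m}^{a+m}f_j\Bigg\|^2. \tag{19}
$$

Every sum is finite, and no matrix is inverted. The manifolds are nested, so raising $m$ cannot increase the leakage at a given state.

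## VII. Local observables and the large spin limit

Let $\omega_t$ be a TDVP trajectory on $\mathcal M_m$, and let $\omega_t^{\rm ex}$ be the exact evolution of $\omega_0$. For every operator $O$ supported on an interval $X$, Appendix D proves

$$
\big|\omega_t^{\rm ex}(O)-\omega_t(O)\big|\le4\|O\|\int_0^t\Gamma(s)\sqrt{|X|+m+K+4r+v_{\rm LR}(t-s)}\;ds, \tag{20}
$$

where $v_{\rm LR}=44\,r(4r+1)g$. The inequality also holds with $K$ set to $0$ and $\Gamma$ replaced by $\sup_a\gamma_a$. In that form it applies to open chains of any length.

The factor $\sqrt L$ of the standard estimate has been replaced by the square root of the width of a light cone. The correlation length of the trial state does not appear. This matters at large $J$, where coherent states have exponentially long correlation lengths. If $\omega_s$ tends to a boundary point such as the Néel state as $s\to0$, we apply Eq. (20) from time $s$ and let $s\to0$.

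We now turn to large $J$, with static parameters and $m=r$. Let $B_j=(\Omega_j^2+\Delta_j^2)^{1/2}$, with $0<B_j\le B$. Take a coherent initial state such that, for some $\delta>0$ and all $j$,

$$
\big|\Omega_j\sin\theta_j\cos\phi_j+\Delta_j(1-\cos\theta_j)\big|\ge2\delta B_j. \tag{21}
$$

The left side is the difference between the classical energies of the spin and of the pole $|0\rangle$. It vanishes only on the one precession orbit that passes through this pole.

Appendix E proves that, along the solution of Eq. (12),

$$
\Gamma(t)\le\sup_a\gamma_a(t)\le8r(r+1)\,B\,(1+Bt)\,e^{-J\delta^2/2}. \tag{22}
$$

The same bound holds for all initial data in a neighbourhood of the coherent state. Since $g\le B$, the second form of Eq. (20) gives

$$
\big|\omega_t^{\rm ex}(O)-\omega_t(O)\big|\le C\,\|O\|\,(1+Bt)^{5/2}\,e^{-J\delta^2/2}, \tag{23}
$$

where $C$ depends only on $r$ and $|X|$.

The variational dynamics thus reproduces local observables for $Bt\ll e^{J\delta^2/5}$, whatever the period. For orbits that avoid the pole, this answers the question of Hu and Wu. A breakdown time of order $\sqrt J$ at even $K$ is a property neither of the chain nor of bond dimension two. It is absent once the excited part of each spin is released from the coherent form.

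## VIII. Discussion

We have obtained the variational dynamics and leakage of the spin-$J$ PXP chain in finite form for every spin, blockade radius and period, and for a hierarchy of larger bond dimensions. We have also shown that the leakage controls local observables in the thermodynamic limit. Both results follow from the Markov property of $|\psi|^2$.

The results have limits. The constants in Eq. (20) are not optimized, and at $J=\frac12$ the bound is informative only at short times or where the leakage is small. We have not proved that the hierarchy converges as $m\to\infty$. Equation (20) certifies a given trajectory once its leakage is known. Condition (21) excludes orbits through the pole, among them the Néel orbit without detuning. There we have only the general estimate $\Gamma\le r\sup_j|\Omega_j|/\sqrt{2J}$. The large spin limit studied in Ref. [17] concerns a different model and is not covered.

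Several directions seem promising. Equation (17) is a local Hamiltonian lattice for every radius, so it is a natural setting for the periodic orbits conjectured in Ref. [8] and the solitons of Ref. [10]. Equation (20) allows time-dependent drives, so minimizing the leakage in a control problem also reduces a rigorous bound on the error. Two-dimensional lattices [7] lack the factorization (3) into bounded windows and will need a further idea.

## Appendix A: Properties of the conditional expectations

We work on a finite chain. Let $\mathbb E_{\le b}$ and $\mathbb E_{\ge a}$ condition on the spins at sites $\le b$ and $\ge a$. Define

$$
\beta_b=\mathbb E_{\le b}-\mathbb E_{\le b-1},\qquad \alpha_a=\mathbb E_{\ge a}-\mathbb E_{\ge a+1}.
$$

Each family consists of mutually orthogonal projectors and sums to $1-\mathbb E$.

If $[a,b]$ has at least $m$ sites, the Markov property gives

$$
\mathbb E_{\le b}\mathbb E_{\ge a}=\mathbb E_{\ge a}\mathbb E_{\le b}=\mathbb E_{[a,b]}. \tag{A1}
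$$

For $b-a>m$ this applies to all four intervals in Eq. (5), so

$$
D_{ab}=\alpha_a\beta_b=\beta_b\alpha_a .
$$

Hence $D_{ab}$ is an orthogonal projector. The product $D_{ab}D_{a'b'}$ vanishes if $b\ne b'$, because $\beta_b\beta_{b'}=0$. It vanishes if $a\ne a'$, because $\alpha_a\alpha_{a'}=0$. This proves property 1.

Suppose $G$ depends only on an interval that does not contain $[a,b]$. That interval lies in the sites $\le b-1$ or in the sites $\ge a+1$. So $\beta_bG=0$ or $\alpha_aG=0$, which proves property 2.

At fixed $b$ the sum over $a$ telescopes. By Eq. (A1),

$$
\sum_{a<b-m}D_{ab}=\beta_b(1-\mathbb E_{\ge b-m})=\beta_b-(\mathbb E_{W_b}-\mathbb E_{S_b}). \tag{A2}
$$

Summing over $b$ gives

$$
1-\sum_{b-a>m}D_{ab}=\mathbb E+\sum_b(\mathbb E_{W_b}-\mathbb E_{S_b}).
$$

The left side is an orthogonal projector, and by property 2 it fixes every window function. The right side shows that its range consists of sums of window functions. It therefore equals $\Pi$, which is property 3.

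Finally, let $G$ depend only on $[k,l]$, with $l-k\ge m$. By property 2, only $k+m<b\le l$ contributes to $(1-\Pi)G$. For these $b$, the terms $\beta_bG$ in Eq. (A2) add up to $G-\mathbb E_{W_{k+m}}G$. Hence

$$
\Pi G=\mathbb E_{W_{k+m}}G+\sum_{b=k+m+1}^{l}(\mathbb E_{W_b}-\mathbb E_{S_b})G. \tag{A3}
$$

## Appendix B: Calculation of the equations of motion

### 1. General level

With $f=\sum_jf_j$, Eq. (1) reads $\dot\psi=-\mathrm i(\Pi f)\psi$. Apply Eq. (A3) to each $f_j$, with $[k,l]=[j-m,j+m]$, and collect the terms by window:

$$
\Pi f=\sum_i\big(\bar f_{W_i}-\bar f_{S_i}\big). \tag{B1}
$$

The real part gives the equation for $\Phi_i$.

Next, let $\chi$ be the indicator of a fixed configuration of $W_i$. It is a tangent function, so

$$
\frac{d}{dt}\mathbb E\chi=2\,\mathrm{Im}\,\mathbb E[\chi\,\Pi f]=2\sum_j\mathrm{Im}\,\mathbb E[\chi f_j].
$$

For $j\notin W_i$, the Hermitian operators $\chi$ and $\mathcal Ph_j\mathcal P$ commute, so $\mathbb E[\chi f_j]$ is real. The remaining terms give the equation for $p_{W_i}$. This proves Eq. (18).

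The velocities are local functions of the parameters, so they carry over unchanged to the periodic infinite chain.

### 2. Canonical coordinates

Let $m=r$. Removing the excitation at $j$ is a bijection from the configurations with $\sigma_j=\sigma\ne0$ to those with $[j-r,j+r]$ empty. The former therefore have total probability $\pi_j|z_{j\sigma}|^2=|w_{j\sigma}|^2$, which proves Eq. (9).

Conversely, any $w$ with all $d_j>0$ defines consistent window marginals, and hence a Markov chain. In this chain, adding an allowed excitation $\sigma$ at $j$ changes $r+1$ window factors and $r$ overlap factors. It multiplies the probability by

$$
\prod_{i=j}^{j+r}\frac{|w_{j\sigma}|^2}{d_i}\;\prod_{i=j+1}^{j+r}\frac{\eta_i}{|w_{j\sigma}|^2}=\frac{|w_{j\sigma}|^2}{\pi_j}.
$$

So $z_j=w_j/\sqrt{\pi_j}$ inverts the map $z\mapsto w$.

The parametrization (6) remains regular where components of $z$ vanish. We include these points in $\mathcal M_r$, and all formulae extend to them by continuity.

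The bijection above shows that the blocks $Qh_jQ$ and $Ph_jQ$ contribute $\pi_j\langle z_j|h_j|z_j\rangle$ and $\pi_j\langle0|h_j|z_j\rangle=y_j$ to the energy. The block $Ph_jP$ contributes $h_j^{00}(1-\rho_j)$. Together with the conjugate of $y_j$, these give Eq. (10).

Choose the amplitude of the empty configuration to be positive. Then

$$
\mathrm i\langle\psi|\dot\psi\rangle=-\sum_{j,\sigma}|w_{j\sigma}|^2\frac{d}{dt}\arg z_{j\sigma}=-\sum_j\mathrm{Im}\langle w_j|\dot w_j\rangle .
$$

Stationarity of the action gives $\mathrm i\dot w_j=\partial\mathcal H/\partial\bar w_j$. Differentiating Eq. (10) yields Eq. (12) with

$$
\lambda_j=\sum_k\mathrm{Re}\,y_k\,\frac{\partial\ln\pi_k}{\partial\rho_j},\qquad
\ln\pi_k=\sum_{i=k}^{k+r}\ln d_i-\sum_{i=k+1}^{k+r}\ln\eta_i .
$$

The derivative $\partial d_i/\partial\rho_j$ is $-1$ for $j\in W_i$ and zero otherwise. The same holds for $\eta_i$ with $S_i$. This gives Eq. (13).

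### 3. Existence for all times

We use a measure argument of the kind given in Ref. [18]. The phase space of a finite chain, or of one unit cell, is bounded. The flow is Hamiltonian and preserves its volume.

Equation (12) gives $\dot\rho_j=-2\,\mathrm{Im}\,y_j$. For $j\in W_i$ we have $\pi_j\le d_i$, so

$$
\Big|\frac{d}{dt}\ln d_i\Big|\le2(r+1)\,g\,d_i^{-1/2}.
$$

Since $1-d_i$ is a nonnegative quadratic form in $w$, the function $d_i^{-1/2}$ is integrable over phase space.

Let $\tau(w)$ be the exit time of the solution starting at $w$. Volume preservation gives, for every $T$,

$$
\int dw\int_0^{\min(T,\tau(w))}d_i(t)^{-1/2}\,dt\le T\int d_i^{-1/2}\,dw<\infty .
$$

For almost every $w$, all $\ln d_i$ therefore stay bounded up to time $\min(T,\tau)$. The solution remains in a compact set, so $\tau>T$.

## Appendix C: Calculation of the quantum leakage

By properties 1 and 3, $\|R\|^2=\sum_{b-a>m}\|D_{ab}f\|^2$. By property 2, $D_{ab}f_j$ vanishes unless $b-m\le j\le a+m$. This proves Eq. (19).

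Now let $m=r$, and let $\chi_I$ be the indicator that the interval $I$ is empty. If site $j$ is excited, its neighbourhood is empty and $f_j$ depends only on $\sigma_j$. If site $j$ is empty, then $f_j=h_j^{00}+\langle0|h_j|z_j\rangle\chi_{[j-r,j+r]}$. Hence

$$
f_j=(\text{function of }\sigma_j)+\frac{y_j}{\pi_j}\,\chi_{[j-r,j+r]}. \tag{C1}
$$

Every $D_{ab}$ annihilates the first term.

For intervals $I\subset I'$ we have $\mathbb E_I\chi_{I'}=(v_{I'}/v_I)\chi_I$. So for every $I'\supset[a,b]$,

$$
D_{ab}\chi_{I'}=v_{I'}\,\xi_{ab},\qquad
\xi_{ab}=\frac{\chi_{[a,b]}}{v_{[a,b]}}-\frac{\chi_{[a+1,b]}}{v_{[a+1,b]}}-\frac{\chi_{[a,b-1]}}{v_{[a,b-1]}}+\frac{\chi_{[a+1,b-1]}}{v_{[a+1,b-1]}} .
$$

It follows that

$$
D_{ab}f=\xi_{ab}\sum_{j=b-r}^{a+r}y_j. \tag{C2}
$$

To find the norm of $\xi_{ab}$, take $I'=[a,b]$ and use that $D_{ab}$ is a projector:

$$
\|\xi_{ab}\|^2=\frac{\mathbb E[\chi_{[a,b]}\,\xi_{ab}]}{v_{[a,b]}}
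=\frac1{v_{[a,b]}}-\frac1{v_{[a+1,b]}}-\frac1{v_{[a,b-1]}}+\frac1{v_{[a+1,b-1]}} .
$$

By Eq. (8), adding site $a$ to the interval multiplies $v$ by $d_{a+r}/\eta_{a+r+1}$. Adding site $b$ multiplies it by $d_b/\eta_b$. Moreover $\eta_{a+r+1}-d_{a+r}=\rho_a$ and $\eta_b-d_b=\rho_b$. The four terms therefore factorize:

$$
\|\xi_{ab}\|^2=\frac1{v_{[a+1,b-1]}}\,\frac{\rho_a}{d_{a+r}}\,\frac{\rho_b}{d_b}. \tag{C3}
$$

Equations (C2) and (C3) prove Eq. (14).

For Eq. (15), note that $\gamma_a=\|\sum_bD_{ab}f\|$ and that $\sum_bD_{ab}$ is a projector. Only $a<j\le a+r$ contributes, and the second term of Eq. (C1) has norm $|u_j|\le g$.

Equation (16) follows from $\pi_j=d_jd_{j+1}/(1-\rho_j)$ at $r=1$ and $\langle0|s^x|1\rangle=1/\sqrt{2J}$.

## Appendix D: Bound on local observables

### 1. The instantaneous defect

For a fixed operator $O$ supported in $[k,l]$, define

$$
\Theta_s(O)=\frac{d}{ds}\omega_s(O)-\omega_s\big(\mathrm i[H,O]\big).
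$$

On a finite chain this equals $\langle R|O|\psi\rangle+\langle\psi|O|R\rangle$.

The function $O_{\rm loc}$ depends only on $[k-m,l+m]$ and has norm at most $\|O\|$. By property 2, it is orthogonal to every $D_{ab}f$ with $[a,b]\not\subset[k-m,l+m]$. The same is true for $O^\dagger$. The Cauchy–Schwarz inequality gives

$$
|\Theta_s(O)|\le2\|O\|\Big(\sum_{a=k-m}^{l-1}\gamma_a^2\Big)^{1/2}\le2\|O\|\,\Gamma(s)\sqrt{(l-k+1)+m+K}. \tag{D1}
$$

The first inequality involves only finitely many parameters and their velocities, so it also holds on the infinite chain. The second uses periodicity. Without periodicity, we bound each $\gamma_a$ by the supremum and omit $K$.

### 2. The light cone

We use the Lieb–Robinson method [19]. On allowed configurations, $H$ agrees with

$$
\sum_j(Ph_jP+Qh_jQ)+\sum_jV_j,\qquad V_j=(Ph_jQ+Qh_jP)\prod_{0<|k-j|\le r}P_k .
$$

This operator preserves the allowed subspace, and $\|V_j\|\le g$. An interaction picture removes the on-site terms without changing norms or supports.

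For $n\ge1$, let $H_n$ keep the on-site terms and those $V_j$ with $\mathrm{dist}(j,X)\le(2n-1)r$. Let $U_n$ be its propagator, and put

$$
O_n(s)=U_n(t,s)^\dagger\,O\,U_n(t,s),\qquad \tau=t-s .
$$

The operator $O_n(s)$ is supported on at most $|X|+4rn$ consecutive sites.

For $k\ge0$, let $c_k(\tau)$ be the supremum of $\|[Y,O_n(s)]\|$. It is taken over $n$ and over operators $Y$ of norm at most $g$, supported in some $[j-r,j+r]$ with $\mathrm{dist}(j,X)>(2k-1)r$. Clearly $c_0\le2g\|O\|$.

For $k\ge1$, such a $Y$ commutes with $O$. In the equation of motion for $[Y,O_n(s)]$, the terms that commute with $Y$ preserve the norm. At most $4r+1$ terms $V_i$ overlap $Y$, and each has $\mathrm{dist}(i,X)>(2k-3)r$. With $\mu=2(4r+1)g$ we obtain

$$
c_k(\tau)\le\mu\int_0^\tau c_{k-1}(\tau')\,d\tau',\qquad\text{so}\qquad c_k(\tau)\le2g\|O\|\frac{(\mu\tau)^k}{k!}.
$$

The difference $H_{n+1}-H_n$ has at most $4r$ terms, and these are the only terms of $H-H_n$ that overlap $O_n$. Duhamel's formula and $8rg\le\mu$ give

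$$
\|O_{n+1}-O_n\|\le\|O\|\frac{(\mu\tau)^{n+1}}{(n+1)!},\qquad \|[H-H_n,O_n]\|\le4r\,c_n(\tau). \tag{D2}
$$

### 3. Integration

For every $N$,

$$
\omega_t(O)-\omega_0(O_N(0))=\int_0^t\Big[\Theta_s(O_N(s))+\omega_s\big(\mathrm i[H-H_N,O_N(s)]\big)\Big]ds. \tag{D3}
$$

As $N\to\infty$, the left side tends to $\omega_t(O)-\omega_t^{\rm ex}(O)$. The commutator term vanishes by Eq. (D2).

Put $n=\lfloor2e\mu\tau\rfloor+1$ and $M_k=|X|+4rk+m+K$, and write

$$
O_N=O_n+\sum_{k=n+1}^N(O_k-O_{k-1}).
$$

For $k>n$ we have $(\mu\tau)^k/k!\le(e\mu\tau/k)^k\le2^{-k}$ and $M_k\le kM_n$. Applying Eq. (D1) to each term gives

$$
|\Theta_s(O_N)|\le2\|O\|\,\Gamma\sqrt{M_n}\,\Big(1+\sum_{k\ge2}\sqrt k\,2^{-k}\Big)\le4\|O\|\,\Gamma\sqrt{M_n}.
$$

Here the sum is at most $\sqrt{3/4}$ by the Cauchy–Schwarz inequality. Finally, $4rn\le4r+8er\mu\tau$ and $8er\mu\le v_{\rm LR}$. Inserting these in Eq. (D3) proves Eq. (20).

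## Appendix E: Large spin limit

Let $F_j$ be the spectral projector of $h_j$ onto the eigenvalues $E$ with $|E+\Delta_j|\ge\delta B_j$. Put $\epsilon=\sqrt2\,e^{-J\delta^2/2}$.

In any spin coherent state, $h_j/B_j$ is distributed as the average of $2J$ independent variables with values $\pm1$. By Hoeffding's inequality [20], it deviates from its mean by $\delta$ or more with probability at most $2e^{-J\delta^2}=\epsilon^2$. The mean of $h_j$ in $|0\rangle$ is $-\Delta_j$. Together with Eq. (21), this gives

$$
\|F_j|0\rangle\|\le\epsilon,\qquad\|(1-F_j)|\theta_j,\phi_j\rangle\|\le\epsilon,\qquad\text{and hence}\quad x_j\le2\epsilon. \tag{E1}
$$

For each window define

$$
q_i=1-\sum_{j\in W_i}\|F_jw_j\|^2=d_i+\sum_{j\in W_i}\|(1-F_j)w_j\|^2 . \tag{E2}
$$

On an open chain we take $1\le i\le L$, and frozen sites contribute zero.

For the coherent state (11), Eq. (E1) gives $d_i\le4\epsilon^2$ and $\|(1-F_j)w_j\|\le3\epsilon$. So $q_i(0)\le11(r+1)\epsilon^2$. Below we use only $q_i(0)\le12(r+1)\epsilon^2$, which holds in a neighbourhood of that state.

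At any time, and for $j\in W_i$, we have

$$
\pi_j\le d_i\le q_i,\qquad |u_j|\le B\big(\epsilon+\sqrt{q_i}\big). \tag{E3}
$$

The second inequality follows by splitting $w_j=F_jw_j+(1-F_j)w_j$ and using that $F_j$ commutes with $h_j$.

Now rewrite Eq. (12) as

$$
\mathrm i|\dot w_j\rangle=(h_j-h_j^{00}+\lambda_j)|w_j\rangle+\sqrt{\pi_j}\,(h_j-h_j^{00})|0\rangle-u_j|0\rangle .
$$

The operator in the first term is Hermitian and commutes with $F_j$. It therefore leaves $\|F_jw_j\|$ unchanged, however large $\lambda_j$ may be. For the other two terms, Eqs. (E1) and (E3) give

$$
\Big|\frac{d}{dt}\|F_jw_j\|^2\Big|\le2\epsilon\big(2B\sqrt{\pi_j}+|u_j|\big)\le2B\epsilon\big(3\sqrt{q_i}+\epsilon\big)\le8B\epsilon\sqrt{q_i+\epsilon^2}.
$$

Summing over the $r+1$ sites of the window, we find

$$
\frac{d}{dt}\sqrt{q_i+\epsilon^2}\le4(r+1)B\epsilon .
$$

The initial value of the square root is at most $4(r+1)\epsilon$. Hence

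$$
\sqrt{q_i(t)+\epsilon^2}\le4(r+1)\,\epsilon\,(1+Bt).
$$

By Eq. (E3),

$$
|u_j(t)|\le\sqrt2\,B\sqrt{q_j(t)+\epsilon^2}\le8(r+1)\,B\,(1+Bt)\,e^{-J\delta^2/2}.
$$

Combining this with Eq. (15) proves Eq. (22).
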